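\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\ts}{\mathsf{TS}}
\newcommand{\fs}{\mathsf{FS}}
\newcommand{\sts}{\mathsf{STS}}
\newcommand{\emo}{\mathsf{EM}}
\newcommand{\semo}{\mathsf{SEM}}
\newcommand{\ads}{\mathsf{ADS}}
\newcommand{\sads}{\mathsf{SADS}}
\newcommand{\Tsf}{\mathsf{T}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pb}{\mathbb{P}}

\title[Free sets, thin sets and the Erd\H{o}s--Moser theorem]{A short separation of the free set and thin set theorems from the Erd\H{o}s--Moser theorem}
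\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Patey proved that weak K\"onig's lemma, cohesiveness, the free set theorem and the thin set theorem with sufficiently many colors (four, for pairs) together imply none of the stable Erd\H{o}s--Moser theorem, the stable thin set theorem for pairs and three colors, and the stable ascending descending sequence principle. We give a short proof. It passes directly from $n$-tuples to $(n+1)$-tuples, without strong preservation, generalized cohesiveness or trapped functions, and a single forcing lemma handles both thin and free sets. The three statements fail in the same $\omega$-model.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of Liu and Patey~\cite{LP}, according to which the free set and thin set theorems are too weak to yield the Erd\H{o}s--Moser theorem.

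The setting is reverse mathematics~\cite{Sim}, where theorems are compared over the base system $\rca$. An $\omega$-model of $\rca$ is given by a \emph{Turing ideal}: a nonempty family of subsets of $\omega$ closed under $\oplus$ and downward under $\leq_T$. The statements we consider are problems, with instances and solutions, and an ideal satisfies a problem when it contains a solution to each instance that it contains. Two such problems come from relaxing homogeneity in Ramsey's theorem.

\begin{definition}[Thin and free sets]
A set $H$ is \emph{thin} for $f:[\omega]^n\to k$ if $f$ omits some color $a<k$ on $[H]^n$. It is \emph{free} for $f:[\omega]^n\to\omega$ if $f(\sigma)\notin H\smallsetminus\sigma$ whenever $\sigma\in[H]^n$. The statements $\ts^n_k$ and $\fs^n$ assert that infinite thin sets, respectively infinite free sets, always exist.
\end{definition}

Thin and free sets were brought into reverse mathematics by Friedman, and were first studied systematically by Cholak, Giusto, Hirst and Jockusch~\cite{CGHJ}. Wang~\cite{Wang} showed that arithmetical comprehension follows neither from $\fs^n$ nor, for large $k$, from $\ts^n_k$. Cholak and Patey~\cite{CP} later found the exact threshold for cone avoidance. Patey~\cite{PatW} showed that these statements, again for large $k$, do not even give Ramsey's theorem for pairs, and asked about its following consequence $\emo$.

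\begin{definition}[Tournaments and linear orders]
The Erd\H{o}s--Moser theorem $\emo$ asserts that each tournament on $\omega$ is transitive on some infinite set. The principle $\ads$ asserts that for each linear order $\prec$ on $\omega$ there is an infinite set on which $\prec$ agrees with $<$ or with $>$.
\end{definition}

\subsection{Main result}

Call a coloring $f$ of pairs \emph{stable} if $\lim_y f(x,y)$ exists for all $x$; this applies to tournaments by coloring each edge with its direction. We write $\sts^2_3$ and $\semo$ for the stable cases of $\ts^2_3$ and $\emo$, and $\sads$ for $\ads$ restricted to orders of type $\omega+\omega^*$. As usual, $\wkl$ is weak K\"onig's lemma. The principle $\coh$ asks, given sets $R_0,R_1,\dots$, for an infinite set which is, for each $i$, almost contained in $R_i$ or in its complement.

\begin{theorem}[Liu and Patey]\label{thm:main}
The theory
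\[
\rca+\wkl+\coh+\ts^2_4+(\forall n)(\exists k)\ts^n_k+(\forall n)\fs^n
\]
proves none of $\semo$, $\sts^2_3$ and $\sads$. In fact, it has an $\omega$-model in which all three fail.
\end{theorem}

The proof in~\cite{LP} shows that the axioms preserve a property called 2-hyperimmunity. Mimouni and Patey~\cite{MP} have since characterized the Ramsey-like theorems for pairs that preserve this property. For arbitrary tuples, we know of no other proof than the original. It follows Wang's scheme, which alternates between computable colorings and arbitrary ones (\emph{strong} preservation). It uses generalized cohesiveness, a reduction to trapped functions, two notions of sufficient family, and four main density lemmas. We keep the property and make two changes.

First, we never solve an arbitrary coloring. To solve a computable coloring $f$ of $(n+1)$-tuples, we force over a model of the theorems for $n$-tuples. One can decide whether a finite set is a partial solution to $f$. What one cannot decide is how it interacts with the rest of the reservoir. That interaction is described by a set-valued map on tuples of size at most $n$, whose values have size bounded in advance. Such maps form a compact class, so we can quantify over all of them.

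Second, we regard a color as a point that we try to put into a free set. Thin and free sets then lead to the same question: does a given family of finite sets contain a free set for every map of a given size? One lemma (Lemma~\ref{lem:main}) therefore serves both theorems in all dimensions, and $\ts^2_4$ comes out of the general count.

Several ingredients are borrowed. From~\cite{LP} come 2-hyperimmunity, the three-color configuration of Section~\ref{sec:fail}, and the plan of making two successive compactness searches. The preservation method goes back to Lerman, Solomon and Towsner~\cite{LST} and Patey~\cite{PatI}, and our hard instance is built in the manner of the ground forcings of~\cite{LST}. Quantifying over all possible limit colorings comes from Seetapun's theorem~\cite{SS,DJ}. The use of thin sets to build free sets is Wang's~\cite{Wang}, and colors are treated as points in the proof that free sets give thin sets~\cite{CGHJ}. Set-valued maps are classical in combinatorics, and are used for cone avoidance in~\cite{CGLP}.

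The only theorem we quote is the hyperimmune-free basis theorem. We do not reprove the strong preservation results of~\cite{LP}, which Theorem~\ref{thm:main} does not need, nor the separate result there on universal instances of $\emo$.

\subsection{Organization}

Section~\ref{sec:model} contains the whole proof. After the preservation framework, we build the hard instance in Section~\ref{sec:fail}. Section~\ref{sec:maps} introduces set-valued maps and Section~\ref{sec:forcing} proves the forcing lemma. It is applied to thin sets in Section~\ref{sec:ts} and to free sets in Section~\ref{sec:fs}, where the proof is concluded.

\subsection{Notation}

The letters $D,E,F,\pi,\rho,\sigma,\tau$ denote finite subsets of $\omega$, and intervals are intervals of integers. We write $A<B$ if each element of $A$ is below each element of $B$, and $B>u$ for $\{u\}<B$. When an ideal $\Mcal$ is fixed, a \emph{reservoir} is an infinite set in $\Mcal$. If $\Mcal$ satisfies $\wkl$ and $W\in\Mcal$, then every nonempty $\Pi^0_1(W)$ subclass of $2^\omega$ has a member in $\Mcal$.

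\section{A model with free and thin sets}\label{sec:model}

We use a version of 2-hyperimmunity in which the arrays of finite sets of~\cite{LP} are replaced by functions bounding them.

\begin{definition}
Let $\Hcal$ be a set of quadruples $(r,v,s,w)\in\omega^4$ with $r<s$, closed under decreasing $v$ and $w$.
\begin{enumerate}
\item A partial function $h$ \emph{meets} $\Hcal$ if $(r,h(r),s,h(s))\in\Hcal$ for some $r,s$ in its domain.
\item A set $Z$ is \emph{weak} (for $\Hcal$) if every total $Z$-computable function meets $\Hcal$. An ideal is weak if all its members are.
\end{enumerate}
A problem \emph{preserves 2-hyperimmunity}, or simply \emph{preserves}, if for every such $\Hcal$ and every weak $Z$, each $Z$-computable instance has a solution $G$ with $Z\oplus G$ weak.
\end{definition}

\begin{lemma}\label{lem:model}
Given countably many problems that preserve, every weak set $Z$ lies in a countable weak ideal satisfying all of them.
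\end{lemma}

\begin{proof}
Define weak sets $Z_0=Z$ and $Z_{i+1}=Z_i\oplus G_i$, where $G_i$ solves a $Z_i$-computable instance. Arrange that every instance computable in some $Z_i$ is eventually treated. The sets computable in some $Z_i$ form the required ideal.
\end{proof}

\begin{lemma}\label{lem:wkl}
$\wkl$ preserves 2-hyperimmunity.
\end{lemma}

\begin{proof}
By the hyperimmune-free basis theorem~\cite{JS}, each infinite $Z$-computable binary tree has a path $P$ such that every total $h\leq_T Z\oplus P$ is bounded everywhere by some $h'\leq_T Z$. If $h'$ meets $\Hcal$, so does $h$.
\end{proof}

\subsection{$\sts^2_3$, $\semo$ and $\sads$ fail together}\label{sec:fail}

A $3$-coloring $\chi$ of pairs defines a relation $\prec$: for $x<y$, put $y\prec x$ if $\chi(x,y)=2$, and $x\prec y$ otherwise. If $\chi:[\omega]^2\to3$ is stable and $\lambda(x)=\lim_y\chi(x,y)$, let $\Hcal_\chi$ consist of the quadruples $(r,v,s,w)$ with $r,v<s$ such that
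\[
\lambda=1\text{ on }[r,v],\qquad \lambda=2\text{ on }[s,w],\qquad \chi=0\text{ on }[r,v]\times[s,w].
\]
This set is closed under decreasing $v$ and $w$.

\begin{proposition}\label{prop:hard}
There is a stable $\chi:[\omega]^2\to3$ such that $\prec$ is a linear order and $\chi$ is weak for $\Hcal_\chi$.
\end{proposition}

\begin{proof}
An \emph{approximation} $p$ consists of an integer $N_p$, a coloring $\chi_p:[N_p]^2\to3$ and a labeling $\lambda_p:N_p\to3$, such that $\prec$ linearly orders $N_p$ and the points labeled $2$ form a final segment. We say that $q$ \emph{extends} $p$ if $\chi_q\supseteq\chi_p$, $\lambda_q\supseteq\lambda_p$, and $\chi_q(x,y)=\lambda_p(x)$ whenever $x<N_p\leq y<N_q$. Thus the new points are inserted in the cut just below the points that $p$ labels $2$, and one can always add a point there. A sequence of proper extensions yields a stable $\chi$, whose limits are the labels and for which $\prec$ is linear.

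It suffices, given $p$ and $e$, to find an extension ensuring that $\Phi_e^\chi$ is partial or meets $\Hcal_\chi$. We may assume that no extension of $p$ ensures partiality. Then every extension of $p$ can be extended further to make $\Phi_e$ halt on any given input.

Let $r=N_p$. Take $q$ extending $p$ with $\Phi_e^{\chi_q}(r)\downarrow=v$ and $s=N_q>\max(r,v)$. Change the labels of $q$ on $[r,s)$ to $0$. The result still extends $p$. Extend it to $q'$ with $\Phi_e^{\chi_{q'}}(s)\downarrow=w$ and $N_{q'}>\max(s,w)$. Then $\chi_{q'}=0$ on $[r,s)\times[s,N_{q'})$, so within the cut of $p$ the block $[r,s)$ precedes the block $[s,N_{q'})$. Relabel the first block by $1$ and the second by $2$. We obtain an approximation extending $p$, with both computations intact, which ensures $(r,v,s,w)\in\Hcal_\chi$.
\end{proof}

\begin{corollary}\label{cor:fail}
For this $\chi$, each of $\sts^2_3$, $\semo$ and $\sads$ fails in every ideal that contains $\chi$ and is weak for $\Hcal_\chi$.
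\end{corollary}

\begin{proof}
Let $H$ be an infinite weak set. The function $r\mapsto\min(H\cap[r,\infty))$ meets $\Hcal_\chi$, so $H$ contains points $x<y$ with $\lambda(x)=1$, $\lambda(y)=2$ and $\chi(x,y)=0$. For large $z\in H$,
\[
\chi(x,y)=0,\qquad\chi(x,z)=1,\qquad\chi(y,z)=2.
\]
Hence $H$ is not thin for $\chi$. Next, direct each edge from its smaller to its larger endpoint exactly when its color is $1$. This tournament is stable, and $H$ contains the cycle $x\to z\to y\to x$. Finally, $x\prec z\prec y$, so $H$ is neither ascending nor descending for $\prec$.

It remains to see that $\prec$ has type $\omega+\omega^*$. Points with $\lambda=2$ have finitely many $\prec$-successors, and the other points have finitely many $\prec$-predecessors. Taking for $H$ the tails of $\omega$ shows that there are infinitely many points of each kind.
\end{proof}

\subsection{Set-valued maps}\label{sec:maps}

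\begin{definition}
An \emph{$n$-map} of \emph{width} $c=(c_0,\dots,c_n)\in\omega^{n+1}$ is a function $g$ from finite sets to finite sets such that $|g(\sigma)|\leq c_{|\sigma|}$ if $|\sigma|\leq n$, and $g(\sigma)=\emptyset$ otherwise. A set $H$ is \emph{$g$-free} if $g(\sigma)\cap H\subseteq\sigma$ for all finite $\sigma\subseteq H$. The problem $\fs^n_*$ asks, given an $n$-map $g$ of some width and an infinite set $X$, for an infinite $g$-free subset of $X$.
\end{definition}

We code $g$ by the set $\{(\sigma,y):y\in g(\sigma)\}$, so the $n$-maps of a given width form a $\Pi^0_1$ subclass of $2^\omega$. The pointwise union of maps of widths $c$ and $d$ has width $c+d$, and a set is free for the union exactly when it is free for both. Clearly $\fs^n$ is a special case of $\fs^n_*$.

We now define the numbers $\ell_n$ for which $\ts^n_{\ell_n+1}$ will be shown to preserve. Put $\ell_0=\ell_1=1$. Once $\ell_0,\dots,\ell_n$ are known, define for widths $c,d$ of $n$-maps
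\[
c^*_s=\sum_{j=0}^{n-s}\ell_j\,c_{s+j}\quad(s\leq n),\qquad
\kappa(d)=\bigl((d^*+d)^*+d\bigr)_0,
\]
and, if $n\geq1$, put
\[
\ell_{n+1}=\kappa(0,\ell_n,\ell_{n-1},\dots,\ell_1).
\]
For $d=(0,1)$ we have $d^*+d=(1,2)$ and $(1,2)^*+d=(3,3)$. Hence $\ell_2=3$.

Let $\Tsf_n$ be the list of problems $\wkl$, $\fs^n_*$, and $\ts^j_{\ell_j+1}$ for $1\leq j\leq n$. We shall prove by induction on $n$ that they all preserve. The operation $c\mapsto c^*$ measures what a map can do to a finite interval with the help of a well-chosen reservoir.

\begin{lemma}\label{lem:project}
Let $\Mcal$ be an ideal satisfying $\ts^j_{\ell_j+1}$ for $1\leq j\leq n$, and let $X$ be a reservoir.
\begin{enumerate}
\item If $j\leq n$, every coloring of $[X]^j$ in $\Mcal$ with finite range takes at most $\ell_j$ values on $[Y]^j$ for some reservoir $Y\subseteq X$.
\item Let $g\in\Mcal$ be an $n$-map of width $c$, and let $u\in\omega$. There is a reservoir $Y\subseteq X$ with $Y>u$ such that the map
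\[
g^Y(\sigma)=[0,u]\cap\bigcup_{\tau\subseteq Y}g(\sigma\cup\tau)\quad\text{for }\sigma\subseteq[0,u],
\]
with $g^Y(\sigma)=\emptyset$ for other $\sigma$, has width $c^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The case $j=0$ is trivial. If the coloring takes more than $\ell_j$ values, group them into $\ell_j+1$ nonempty classes and apply $\ts^j_{\ell_j+1}$ along the increasing enumeration of $X$. This loses at least one value. Repeat.

(2) Remove $[0,u]$ from $X$. Apply (1) in turn, for all $\sigma\subseteq[0,u]$ and $j\leq n-|\sigma|$, to the coloring $\tau\mapsto g(\sigma\cup\tau)\cap[0,u]$ of $j$-element sets. On the final reservoir this coloring has at most $\ell_j$ values, each of size at most $c_{|\sigma|+j}$. Now sum over $j$.
\end{proof}

\subsection{The forcing lemma}\label{sec:forcing}

Fix $\Hcal$, a countable weak ideal $\Mcal$, and $Z\in\Mcal$. We write $\Phi_e^F$ for the partial function computed by $\Phi_e$ from $Z\oplus F$ without querying $F$ beyond its largest element. These computations persist when larger elements are added to $F$.

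\begin{definition}
A \emph{system} $(\Acal,\Pb)$ consists of a family $\Acal\in\Mcal$ of finite sets, closed under subsets, and a set $\Pb$ of \emph{conditions} $(F,X)$, where the \emph{stem} $F$ is in $\Acal$ and $X>F$ is a reservoir. We require that
\begin{itemize}
\item[(a)] $(\emptyset,\omega)\in\Pb$, and if $(F,X)\in\Pb$ then $(F,Y)\in\Pb$ for every reservoir $Y\subseteq X$;
\item[(b)] if $(F,X)\in\Pb$, then $F\cup\{x\}\in\Acal$ for some $x\in X$.
\end{itemize}
A condition $(F',X')$ \emph{extends} $(F,X)$ if $F\subseteq F'\subseteq F\cup X$ and $X'\subseteq X$. A condition $(F,X)$ \emph{decides} $e$ if either
\begin{itemize}
\item[(i)] $\Phi_e^F$ meets $\Hcal$, or
\item[(ii)] there is $r$ such that $\Phi_e^{F\cup E}(r)\uparrow$ for all finite $E\subseteq X$ with $F\cup E\in\Acal$.
\end{itemize}
It is \emph{stuck} if there is an $e$ that none of its extensions decides.
\end{definition}

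Extensions of stuck conditions are stuck. In the absence of stuck conditions, the usual Mathias construction goes through.

\begin{lemma}\label{lem:generic}
Suppose that no extension of $(\emptyset,X)$ is stuck. Then there is an infinite $G\subseteq X$, all of whose finite subsets are in $\Acal$, such that $Z\oplus G$ is weak. Moreover, for each $R\in\Mcal$, the set $G$ is almost contained in $R$ or in its complement.
\end{lemma}

\begin{proof}
We first check that the stem of any extension $(F,Y)$ of $(\emptyset,X)$ can be enlarged. Choose $e$ such that $\Phi_e^{F'}$ is total when $|F'|>|F|$ and nowhere defined otherwise. Take an extension of $(F,Y)$ deciding $e$. By (b) it does not satisfy (ii). So it satisfies (i), and its stem is larger than $F$.

Now build a sequence of extensions of $(\emptyset,X)$, each extending the previous one, in which the stems grow, every $e$ is decided, and every $R\in\Mcal$ contains or is disjoint from one of the reservoirs. Let $G$ be the union of the stems. If $\Phi_e^{Z\oplus G}$ is total, then each of its computations appears on all long enough stems. Hence $e$ was not decided by (ii), and $\Phi_e^{Z\oplus G}$ meets $\Hcal$.
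\end{proof}

The next lemma is the core of the proof. It concerns $k$ systems $(\Acal_a,\Pb_a)$, $a<k$, and conditions $(F_a,X)\in\Pb_a$ with a common reservoir $X\subseteq[k,\infty)$. A \emph{candidate} is a set
\[
D=\{a\}\cup E,\qquad\text{where } a<k,\ E\subseteq X\text{ is finite, and }F_a\cup E\in\Acal_a.
\]
It stands for the proposal to add $E$ to the stem $F_a$. We call $a=\min D$ its \emph{root}, and write $\widehat D=F_a\cup E$.

\begin{lemma}\label{lem:main}
Assume that $\Mcal$ satisfies $\Tsf_n$. Let $d=(d_0,\dots,d_n)$ be a width with $\kappa(d)<k$, and suppose that
\begin{itemize}
\item[$(*)$] for every $u$ and every reservoir $X'\subseteq X$, there are a reservoir $Y\subseteq X'$ and an $n$-map $t$ of width $d$ such that $(\widehat D,Y)\in\Pb_{\min D}$ for every $t$-free candidate $D\subseteq[0,u]$.
\end{itemize}
Then some $(F_a,X)$ is not stuck.
\end{lemma}

\begin{proof}
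Suppose that for each $a<k$, no extension of $(F_a,X)$ in $\Pb_a$ decides $e_a$. For a candidate $D$ with root $a$, put $\varphi(D,r)=\Phi_{e_a}^{\widehat D}(r)$. The set of candidates is computable, and $\varphi$ is partial computable, in $W=Z\oplus X\oplus\bigoplus_{a<k}\Acal_a\in\Mcal$.

Call a family of candidates \emph{$c$-large} if it has a $g$-free member for every $n$-map $g$ of width $c$. Whether a finite set is $g$-free depends on finitely many bits of $g$. So $c$-largeness is decidable for finite families, and by compactness every $c$-large family has a finite $c$-large subfamily. Given a finite family $S$ of candidates and $r\in\omega$, let $S[r]$ be the family of candidates $D\cup E$ such that $D\in S$, $D<E$ and $\varphi(D\cup E,r)\downarrow$. It is $W$-c.e., uniformly in $S$ and $r$.

\begin{claim}
If $S$ is finite and $(c^*+d)$-large, then $S[r]$ is $c$-large.
\end{claim}

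Otherwise, the $n$-maps of width $c$ for which no member of $S[r]$ is free form a nonempty $\Pi^0_1(W)$ class. Take such a map $g\in\Mcal$, and let $u$ bound the members of $S$. We shrink $X$ three times.
\begin{itemize}
\item By Lemma~\ref{lem:project}(2), take a reservoir $Y_0\subseteq X$ with $Y_0>u$ such that $g^{Y_0}$ has width $c^*$.
\item By $\fs^n_*$, take a reservoir $Y_1\subseteq Y_0$ that is free for the $n$-map $\tau\mapsto\bigcup_{\sigma\subseteq[0,u]}g(\sigma\cup\tau)$, which belongs to $\Mcal$.
\item By $(*)$, applied to $u$ and $Y_1$, take $Y\subseteq Y_1$ and $t$.
\end{itemize}
As $S$ is $(c^*+d)$-large, some $D\in S$ is free for both $g^{Y_0}$ and $t$. Let $a$ be its root.

The set $D\cup Y$ is $g$-free. Indeed, let $\sigma\subseteq D$, $\tau\subseteq Y$ and $y\in g(\sigma\cup\tau)$. If $y\in D$, then $y\in g^{Y_0}(\sigma)$, so $y\in\sigma$. If $y\in Y$, then $y\in\tau$ by the choice of $Y_1$.

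Since $D$ is $t$-free, $(\widehat D,Y)$ is a condition extending $(F_a,X)$, and so it does not decide $e_a$. The failure of (ii) gives a finite $E\subseteq Y$ such that $D\cup E$ is a candidate and $\varphi(D\cup E,r)\downarrow$. Then $D\cup E$ is a $g$-free member of $S[r]$, against the choice of $g$. The claim is proved.

\medskip

We apply the claim twice. Let $d'=d^*+d$ and $S=\{\{a\}:a<k\}$. A singleton $\{a\}$ is $g$-free unless $a\in g(\emptyset)$, so $k>\kappa(d)$ says that $S$ is $((d')^*+d)$-large. By a $W$-computable search we therefore find, for all $r<s$,
\[
\text{a finite $d'$-large }S_r\subseteq S[r]\qquad\text{and a finite $d$-large }S_{r,s}\subseteq S_r[s].
\]
Define a total $W$-computable function by
\[
h(s)=\max\Bigl\{\varphi(D,s):D\in S_s\cup\bigcup_{r<s}S_{r,s}\Bigr\}.
\]
Since $W$ is weak, $(r,h(r),s,h(s))\in\Hcal$ for some $r<s$. Apply $(*)$ to $X$ and a bound $u$ on the members of $S_{r,s}$, obtaining $Y$ and $t$. Pick a $t$-free $D\in S_{r,s}$, with root $a$. We have $\varphi(D,s)\leq h(s)$. We also have $\varphi(D,r)\downarrow\leq h(r)$, because $D$ has an initial segment in $S_r$. So $\Phi_{e_a}^{\widehat D}$ meets $\Hcal$. Thus $(\widehat D,Y)$ is an extension of $(F_a,X)$ deciding $e_a$, a contradiction.
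\end{proof}

\subsection{The thin set theorem preserves 2-hyperimmunity}\label{sec:ts}

Here the roots are the colors.

\begin{proposition}\label{prop:ts}
Let $n\geq1$. If the problems in $\Tsf_n$ preserve, so does $\ts^{n+1}_{\ell_{n+1}+1}$.
\end{proposition}

\begin{proof}
Let $k=\ell_{n+1}+1$, let $Z$ be weak, and let $f:[\omega]^{n+1}\to k$ be $Z$-computable. By Lemma~\ref{lem:model}, $Z$ lies in a countable weak ideal $\Mcal$ satisfying $\Tsf_n$. For $a<k$, let $\Acal_a$ be the family of finite sets on which $f$ omits the color $a$. Let $\Pb_a$ consist of the pairs $(F,X)$, with $X>F$ a reservoir, such that
\[
f(\pi)\neq a\quad\text{for every }\pi\in[F\cup X]^{n+1}\text{ that intersects }F.
\]
This is a system: (b) holds because $n+1\geq2$.

Suppose that no infinite thin set $G$ has $Z\oplus G$ weak. By Lemma~\ref{lem:generic}, in each $\Pb_a$ every condition $(\emptyset,X)$ has a stuck extension. Apply this for $a=0,\dots,k-1$ in turn, starting from the reservoir $[k,\infty)$ and passing each new reservoir on to the next color. With $X$ the last reservoir, we get stuck conditions $(F_a,X)\in\Pb_a$ for all $a<k$. To contradict Lemma~\ref{lem:main}, it is enough to verify $(*)$ for $d=(0,\ell_n,\dots,\ell_1)$.

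Given $u$ and $X'$, finitely many uses of Lemma~\ref{lem:project}(1) give a reservoir $Y\subseteq X'$ with $Y>u$ such that, for each $\sigma\subseteq[0,u]$ with $1\leq|\sigma|\leq n$, the set
\[
t(\sigma)=\{f(\sigma\cup\tau):\tau\in[Y]^{n+1-|\sigma|}\}
\]
has at most $\ell_{n+1-|\sigma|}$ elements. Put $t(\sigma)=\emptyset$ for all other $\sigma$, so that $t$ has width $d$.

Let $D=\{a\}\cup E\subseteq[0,u]$ be a $t$-free candidate, and let $\pi\in[\widehat D\cup Y]^{n+1}$ intersect $\widehat D$. We must show that $f(\pi)\neq a$. If $\pi$ intersects $F_a$, this holds because $(F_a,X)\in\Pb_a$. If $\pi\subseteq E$, it holds because $\widehat D\in\Acal_a$. Otherwise $\sigma=\pi\cap E$ has between $1$ and $n$ elements and $f(\pi)\in t(\sigma)$. But $a\notin t(\sigma)$, since $D$ is $t$-free and $a\in D\smallsetminus\sigma$. Hence $(\widehat D,Y)\in\Pb_a$.
\end{proof}

\subsection{The free set theorem preserves 2-hyperimmunity}\label{sec:fs}

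This time the width depends on the stem. That is harmless, since we can take as many copies of one condition as we like.

\begin{proposition}\label{prop:fs}
Let $n\geq0$. If $\ts^{n+1}_{\ell_{n+1}+1}$ and the problems in $\Tsf_n$ preserve, so do $\fs^{n+1}_*$ and $\coh$.
\end{proposition}

\begin{proof}
Let $Z$ be weak, and let it compute an $(n+1)$-map $f$ of width $c$ and an infinite set $X_0$. Take a countable weak ideal $\Mcal\ni Z$ satisfying $\Tsf_n$ and $\ts^{n+1}_{\ell_{n+1}+1}$. Let $\Acal$ be the family of finite $f$-free sets. Let $\Pb$ consist of the pairs $(F,X)$, with $X>F$ a reservoir, such that
\[
f(\pi)\cap F\subseteq\pi\quad\text{for every finite }\pi\subseteq F\cup X.
\]
This is a system: in (b), take any $x\in X$ outside the finite set $\bigcup_{\rho\subseteq F}f(\rho)$.

We show that no condition is stuck. Suppose that $(F,X)$ is. Let $d=(b,\dots,b)$ have length $n+1$, where $b=2^{|F|}\max_s c^*_s$, and let $k=\kappa(d)+1$. We may assume $X\subseteq[k,\infty)$. Take $(\Acal_a,\Pb_a)=(\Acal,\Pb)$ and $F_a=F$ for all $a<k$. Again it is enough to verify $(*)$.

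Let $u$ and $X'$ be given. Increasing $u$, we may assume $F\subseteq[0,u]$. By Lemma~\ref{lem:project}(2) for $(n+1)$-maps, there is a reservoir $Y\subseteq X'$ with $Y>u$ such that $f^Y$ has width $c^*$. Define an $n$-map of width $d$ by
\[
t(\sigma)=\bigcup_{\rho\subseteq F}f^Y(\rho\cup\sigma)\qquad(|\sigma|\leq n).
\]
Let $D=\{a\}\cup E\subseteq[0,u]$ be a $t$-free candidate, let $\pi\subseteq\widehat D\cup Y$, and let $y\in f(\pi)\cap\widehat D$. We must show that $y\in\pi$. If $y\in F$, this holds because $(F,X)\in\Pb$. If $\pi\subseteq\widehat D$, it holds because $\widehat D$ is $f$-free. Otherwise $y\in E$ and $\pi$ intersects $Y$. As $f(\pi)\neq\emptyset$, we have $|\pi|\leq n+1$, so $\sigma=\pi\cap E$ has at most $n$ elements. Then $y\in f^Y((\pi\cap F)\cup\sigma)\subseteq t(\sigma)$, and $y\in\sigma$ since $D$ is $t$-free. Hence $(\widehat D,Y)\in\Pb$.

Lemma~\ref{lem:generic} now gives an infinite $f$-free $G\subseteq X_0$ with $Z\oplus G$ weak. By the last sentence of that lemma, $G$ also solves every $Z$-computable instance of $\coh$.
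\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:wkl}, $\wkl$ preserves. So do $\fs^0_*$ and $\ts^1_2$, whose instances compute solutions. Thus the problems in $\Tsf_0$ preserve. If those in $\Tsf_n$ do, then so does $\ts^{n+1}_{\ell_{n+1}+1}$ (by Proposition~\ref{prop:ts} when $n\geq1$), and then so do $\fs^{n+1}_*$ and $\coh$, by Proposition~\ref{prop:fs}. By induction, $\wkl$, $\coh$, and all the problems $\ts^n_{\ell_n+1}$ and $\fs^n$ preserve. Since $\ell_2=3$, these include $\ts^2_4$.

Let $\chi$ be given by Proposition~\ref{prop:hard}. By Lemma~\ref{lem:model}, $\chi$ lies in an ideal that is weak for $\Hcal_\chi$ and satisfies all these problems. This ideal is an $\omega$-model of the theory in the statement. By Corollary~\ref{cor:fail}, it satisfies none of $\semo$, $\sts^2_3$ and $\sads$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGLP} L. Carlucci, O. Gjetaj, Q. Le Hou\'erou and L. Levy Patey, \emph{Ramsey-like theorems for the Schreier barrier}, arXiv:2412.11598.

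\bibitem{CGHJ} P. Cholak, M. Giusto, J. Hirst and C. Jockusch, \emph{Free sets and reverse mathematics}, in Reverse Mathematics 2001, Lect. Notes Log. 21, 2005, 104--119.

\bibitem{CP} P. Cholak and L. Patey, \emph{Thin set theorems and cone avoidance}, Trans. Amer. Math. Soc. 373 (2020), 2743--2773.

\bibitem{DJ} D. Dzhafarov and C. Jockusch, \emph{Ramsey's theorem and cone avoidance}, J. Symb. Log. 74 (2009), 557--578.

\bibitem{JS} C. Jockusch and R. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. 173 (1972), 33--56.

\bibitem{LST} M. Lerman, R. Solomon and H. Towsner, \emph{Separating principles below Ramsey's theorem for pairs}, J. Math. Log. 13 (2013), 1350007.

\bibitem{LP} L. Liu and L. Patey, \emph{The reverse mathematics of the thin set and Erd\H{o}s--Moser theorems}, J. Symb. Log. 87 (2022); arXiv:2103.07880.

\bibitem{MP} A. Mimouni and L. Patey, \emph{Ramsey-like theorems and immunities}, arXiv:2508.15597.

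\bibitem{PatW} L. Patey, \emph{The weakness of being cohesive, thin or free in reverse mathematics}, Israel J. Math. 216 (2016), 905--955.

\bibitem{PatI} L. Patey, \emph{Iterative forcing and hyperimmunity in reverse mathematics}, Computability 6 (2017), 209--221.

\bibitem{SS} D. Seetapun and T. Slaman, \emph{On the strength of Ramsey's theorem}, Notre Dame J. Formal Logic 36 (1995), 570--582.

\bibitem{Sim} S. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{Wang} W. Wang, \emph{Some logically weak Ramseyan theorems}, Adv. Math. 261 (2014), 1--25.

\end{thebibliography}

\end{document}
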